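\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Feigenbaum universality in fractional difference logistic maps of small orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Edelman and Helman conjectured that the bifurcation points of fractional difference maps accumulate with the classical Feigenbaum constant $\delta=4.669\ldots$. We prove this conjecture for the fractional difference logistic map of every sufficiently small order $\alpha>0$. The proof covers all completely monotone nonsummable kernels $U$ with $U(2)/U(1)$ small. The memory is not weak in this regime: its total weight tends to one as $\alpha\to0$. We also show that the cycles of large period are linearly stable, and we find the limit of the accumulation point as $\alpha\to0$.
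\end{abstract}

\section{Introduction}

Cycles of fractional maps exist only in the asymptotic sense, and they are found from the equations derived in \cite{E21}. Edelman and Helman \cite{EH} summed the coefficients of these equations for fractional difference maps. They also computed ten bifurcation points of the logistic map of order $0.5$ and conjectured that the Feigenbaum constant keeps its classical value. Equations for the bifurcation points and further numerical evidence were given in \cite{EHS}. The conjecture is listed as open in \cite{E25}, and we know of no published proof for any non-integer order. The classical theory covers interval maps \cite{CEL,La,EW,Ly} and strongly dissipative maps in finite dimensions \cite{CEK,CLM}. It does not cover power-law memory.

Section~2 contains the preliminaries and the statement of the theorem. For small $\alpha$ the memory feeds an average of the orbit back into the parameter. In Section~3 we show that this feedback does not make the parameter dependence degenerate at the Feigenbaum point. In Section~4 we construct a renormalization for maps with memory, with estimates that are uniform over all time scales. In Section~5 we combine the two results and prove the theorem. All decimal estimates that we derive are evaluations of elementary expressions, rounded in the safe direction. No simulation is used.

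\section{Preliminaries}

The generalized fractional logistic map is \cite{E21,EH}
\begin{equation}\label{map}
x_n=x_0-\sum_{k=0}^{n-1}G^0(x_k)U(n-k),\qquad
G^0(x)=\frac{h^\alpha}{\Gamma(\alpha)}\,[x-Kx(1-x)],\qquad K>1 .
\end{equation}
We call the kernel \emph{admissible} if $U(1)>0$, $\sum U(n)=\infty$, and $U(n)/U(1)$ is the moment of order $n-1$ of a probability measure on $[0,1]$. Put
\[
U(0)=0,\qquad u=U(2)/U(1),\qquad \gamma=h^\alpha U(1)/\Gamma(\alpha).
\]
The fractional difference kernel $U(n)=\Gamma(n+\alpha-1)/\Gamma(n)$, $0<\alpha<1$, is admissible. Its measure is the beta distribution with parameters $\alpha$ and $1-\alpha$, and it has $u=\alpha$ and $\gamma=h^\alpha$.

An asymptotic $l$-cycle is an $l$-periodic solution of
\begin{equation}\label{cyc}
x_{t+1}-x_t=\sum_{j=0}^{l-1}S_{j+1}G^0(x_{t-j}),\qquad \sum_{t=1}^{l}G^0(x_t)=0,
\end{equation}
where $S_{j+1}=\sum_{k\ge0}[U(lk+j)-U(lk+j+1)]$. Let $\hat U(z)=\sum_{j\ge0}U(j+1)z^j/U(1)$, continued to $\mathbb C\setminus[1,\infty)$. Absolute convergence and Abel's theorem give
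\begin{equation}\label{symb}
\sum_{j=0}^{l-1}S_{j+1}z^j=-U(1)(1-z)\hat U(z)\qquad(z^l=1,\ z\ne1).
\end{equation}
For fractional differences, $\hat U=(1-z)^{-\alpha}$. (The same classical argument justifies the binomial multisection identity for every real exponent greater than zero. The closed forms in \cite{EH} are therefore valid, despite the negative remark that follows them; see also the numerical check in \cite{E25}.)

We use the following form of the Nevanlinna representation \cite{Do,LP}. Suppose that a Pick function is analytic and real on $(-1/a,1)$, where $a\ge0$, vanishes at $0$, and tends to $1$ at $1$. Then it equals
\begin{equation}\label{pick}
\int_{[-a,1)}\frac{(1-r)z}{1-rz}\,d\pi(r)
\end{equation}
for a probability measure $\pi$. This applies with $a=0$ to $W=1-1/\hat U=\sum_{j\ge1}w_jz^j$. Hence
\begin{equation}\label{W}
w_j\ge0,\qquad \sum w_j=1,\qquad w_1=u,\qquad |W(z)|\le u|z|\max_{0\le r\le1}|1-rz|^{-1}.
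\end{equation}
Put $y=\gamma(Kx-(K-1)/2)$ and $c=\gamma^2(K-1)^2/4$. By \eqref{symb} and the discrete Fourier transform, \eqref{cyc} is equivalent to
\begin{equation}\label{main}
y_{t+1}=c-y_t^2+\sum_{j\ge1}w_j\,y_{t+1-j}.
\end{equation}
In particular, $c$ is the mean of $y_t^2$ over the cycle.

For a cycle of period $P$, consider nonzero solutions of the linearization of \eqref{main} that satisfy $v_{t+P}=v_t/z$. The cycle is \emph{linearly stable} if there is none with $0<|z|\le1$. It is at a \emph{flip} if there is one with $z=-1$, which is the bifurcation condition of \cite{EHS}. The \emph{cascade} is obtained by following the fixed point $x=(K-1)/K$ to its flip, then following the branch of doubled period to its first flip, and so on. We write $K_n$ and $c_n$ for the parameters of the flip from period $2^{n-1}$ to period $2^n$.

\begin{theorem}\label{thm}
There are $u_0>0$, $n_0$ and $0<\vartheta<1$ such that the following holds for every admissible kernel with $u<u_0$. In particular, it holds for the fractional difference logistic map with $0<\alpha<u_0$ and any $h>0$.
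\begin{enumerate}
\item The cascade is infinite, and $K_\infty-K_n=C\delta^{-n}(1+O(\vartheta^n))$ for some $K_\infty$ and $C>0$. Thus
\[
\lim_{n\to\infty}\frac{K_n-K_{n-1}}{K_{n+1}-K_n}=\delta .
\]
\item For $n\ge n_0$ we have $K_n<K_{n+1}$. The branch of minimal period $2^n$ between these flips is a graph over $(K_n,K_{n+1})$ and is linearly stable.
\item As $u\to0$, $\gamma(K_\infty-1)\to2\sqrt{c_*}$ and $\gamma C\to\chi C_F/\sqrt{c_*}$. Here $C_F$, $c_*$ and $\chi$ are the positive constants of the quadratic map defined in \textup{(F3)} and Lemma~\ref{resp}.
\end{enumerate}
\end{theorem}

Let $Q_\mu(y)=\mu-y^2$, let $f_\mu(x)=1-\mu x^2$ be its normalized form, and let $Rf(x)=f(f(f(1)x))/f(1)$. We use three classical facts.

\begin{description}
\item[(F1)] $R$ has an even analytic fixed point $g$ with $g(0)=1$. On even perturbations that vanish at $0$ and are bounded and holomorphic in $|x^2-1|<2.5$, the operator $DR(g)$ is compact. It has a simple eigenvalue $\delta$, and the rest of its spectrum lies in the open unit disc \cite{La}. With $\lambda=-g(1)$ we have $g'(1)=-1/\lambda$, $0.399<\lambda<0.4$ and $4.66<\delta<4.67$ \cite{BOT}.
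\item[(F2)] Exactly one real parameter $\mu_\infty$ is infinitely renormalizable by doubling. The quadratic family crosses the stable manifold of $g$ transversally there \cite{Ly}. Consequently $R^kf_{\mu_\infty+\nu\delta^{-k}}\to g_\nu$, uniformly for small complex $\nu$ and for $x$ in a complex neighbourhood of $[-1,1]$ (cf.\ \cite{CEL}). Here $g_\nu$ parametrizes the unstable manifold: $g_0=g$, $\partial_\nu g_\nu|_{\nu=0}\neq0$ and $Rg_\nu=g_{\delta\nu}$.
\item[(F3)] The real families $f_\mu$ and $g_\nu$ have cascades of nondegenerate supercritical flips, with attracting cycles between them. The flips occur at $\mu_n$ and at $\nu_n=-C_F\delta^{-n}$, and $\mu_\infty-\mu_n\sim C_F\delta^{-n}$. This follows from the transversality of both families to the real hybrid classes \cite{Ly} and from the negative Schwarzian derivative.
\end{description}

\section{Mean square of the quadratic map at the transition to chaos}

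For a fixed period and $u\to0$, Eq.~\eqref{main} becomes $y_{t+1}=\mu-y_t^2$ with $c=\overline{y^2}$. We therefore need to know how the mean square depends on $\mu$ near $\mu_\infty$.

For a map $f(x)=\eta(x^2)$ with $\eta(0)=1$ and $\eta'<0$ on $[0,1]$, write
\[
\lambda=-\eta(1),\quad b=\eta(\lambda^2),\quad N=-\eta''/\eta',\quad p=|f'|,\quad
\sigma=(f|_{[0,1]})^{-1},\quad q=-\sigma'=1/(p\circ\sigma).
\]
A tilde refers to $Rf$. For $t\in[0,1]$ we put $\tau=\lambda^2t$, $x=\eta(\tau)\in[b,1]$ and $w=f(x)\in[-\lambda,\lambda\tilde\lambda]$. Then $\tilde\eta(t)=-\eta(x^2)/\lambda$, and
\begin{equation}\label{Nrec}
|\tilde\eta'(t)|=\lambda p(x)|\eta'(\tau)|,\qquad
\tilde N(t)=\lambda^2\Bigl[N(\tau)+\frac{|\eta'(\tau)|}{x}\bigl(1-2x^2N(x^2)\bigr)\Bigr].
\end{equation}
A subscript $k$ refers to $R^kf_\mu$. With $\lambda_0=\mu-1$ and $\beta=\mu\lambda_0^2$,
\begin{equation}\label{eta1}
\eta_1(t)=1-2\mu^2\lambda_0\,(t-\beta t^2/2),\qquad N_1(t)=\beta/(1-\beta t).
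\end{equation}

\begin{lemma}\label{apriori}
We have $1.4008\le\mu_\infty\le1.4017$. The maps $R^kf_{\mu_\infty}$, $k\ge1$, and the map $g$ satisfy
\begin{equation}\label{class}
0.393\le\lambda\le0.41,\qquad N\text{ is nondecreasing},\qquad \frac1{12}\le N(t)\le\frac1{4-t}.
\end{equation}
They also satisfy
\begin{equation}\label{bounds}
\begin{gathered}
x^2\ge0.5547,\qquad |\eta'(\tau)|\ge1.431,\qquad 1.448\le|\eta'(0)|\le1.612,\\
2.9\le p(x)|\eta'(\tau)|\le3.977,\qquad q(w)^2\le0.243,\qquad 0\le q'(w)\le0.297,\\
xq'(w)\le0.221,\qquad 1-q(0)\le0.577,\qquad q(0)\sigma(0)\le0.385 .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
\emph{(a) Consequences of \eqref{class}.} Let $H=(1-\eta)/(1+\lambda)=t+t(1-t)d(t)$. The ratio $H'/(4-t)$ is nondecreasing and $H'/(13-t)$ is nonincreasing. Since $\int_0^1H'=1$, it follows that
\[
\tfrac1{25}\le d\le\tfrac17,\qquad \tfrac{26}{25}\le H'(0)\le\tfrac87,\qquad
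\tfrac67\le H'(t)\le H(t)/t\le\tfrac{8-t}{7}.
\]
Hence $\frac1{14}\le-H''=NH'\le\frac13$ and $H'''=(N^2-N')H'\le\frac19$. The function $\log H'$ is concave. Comparing it with its tangent at $t$ and with its chord gives
\begin{equation}\label{logc}
H'(t)\ge\bigl(1-N(t)^2/24\bigr)e^{N(t)(1/2-t)},\qquad H'(0)H'(1)\le1 .
\end{equation}

The number $-d(t)$ is the divided difference $H[0,t,1]$. It equals half the mean of $H''$ for the triangular density on $[0,1]$ with mode $t$. Two such densities whose modes differ by $D=t_2-t_1>0$ are at total variation distance $D/(1+D)$. Also $d(t_1)-d(t_2)=D\,H[0,t_1,t_2,1]$. Therefore
\begin{equation}\label{dd}
-\frac D{54}\le d(t_2)-d(t_1)\le\frac{11}{84}\,\frac D{1+D}.
\end{equation}

\emph{(b) The endpoints of the range of $\lambda$.} The sign of $\tilde\lambda-\lambda$ is that of $1-\lambda-H(b^2)$. Apply \eqref{dd} with $t_1=\lambda^2$ and $t_2=b^2$, and write $d=d(\lambda^2)$, so that $b=1-(1+\lambda)\lambda^2(1+(1-\lambda^2)d)$.

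If $\lambda=0.41$, then $b^2\le0.5702$ and $H(b^2)\le b^2+(d+0.038)/4$. The right side decreases in $d\in[\frac1{25},\frac17]$ and is less than $0.5898$ at $d=\frac1{25}$. Hence $\tilde\lambda>\lambda$.

If $\lambda=0.393$, then $0.5758\le b^2\le0.6047$ and $H(b^2)\ge b^2+0.239(d-0.009)$. The right side decreases in $d$ and exceeds $0.6077$ at $d=\frac17$. Hence $\tilde\lambda<\lambda$.

\emph{(c) If \eqref{class} holds and $0.393\le\tilde\lambda\le0.41$, then \eqref{bounds} holds.} We have $H(b^2)=(1-\lambda\tilde\lambda)/(1+\lambda)\ge0.59$, and $d\le\frac17$ gives $b^2\ge0.5547$. The bounds on $\eta'(0)$ follow from (a). Eq.~\eqref{logc} at $t=0.1681$, $0.5547$ and $0.71$ gives $|\eta'|\ge1.431$, $1.364$ and $1.3$, respectively.

Since $p'(x)=p(x)(1-2x^2N(x^2))/x>0$, we get $p(x)\ge2.03$ and
\[
p(x)|\eta'(\tau)|\le2|\eta'(1)\eta'(0)|\le2(1+\lambda)^2 .
\]
The bounds on $q'$ follow from $xq'(w)=q(w)^2(1-2x^2N(x^2))$.

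The point $t_0=\sigma(0)^2$ solves $H(t_0)=1/(1+\lambda)$, so $0.678\le t_0\le0.71$. Thus $q(0)\sigma(0)=1/(2|\eta'(t_0)|)\le0.385$. Finally, $1=\int_0^{t_0}|\eta'|\ge|\eta'(t_0)|\,t_0(1+t_0/24)$, which gives $q(0)\ge\frac12\sqrt{t_0}\,(1+t_0/24)\ge0.423$.

\emph{(d) Under the same assumptions, $Rf$ satisfies \eqref{class}.} In \eqref{Nrec}, the quantities $N(\tau)$, $|\eta'(\tau)|/x$ and $1-2x^2N(x^2)$ are positive and nondecreasing in $\tau$. For the second one this holds because its logarithmic derivative is $|\eta'|/x-N>0$. So $\tilde N$ is nondecreasing, and
\[
\tilde N(0)\ge0.393^2\,(1/12+1.448/3)>1/12 .
\]

Put $v=\lambda^2|\eta'(\tau)|$ and $s=1-t$. Convexity gives $1-x\ge vt$. The upper bound on $N$ gives $x-b\ge(1-\lambda^2/8)vs\ge0.978\,vs$. Hence
\[
\frac xv\ge\frac b{1-b}(1-0.022s)+0.978s\ge2.916+0.913s .
\]
Since $N(\tau)\le N(x^2)$ and $2x|\eta'(\tau)|\ge2$,
\[
\tilde N(t)\le\frac vx-\frac{\lambda^2}{12}\le\frac1{2.916+0.913s}-0.0128\le\frac1{3+s}.
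\]

\emph{(e) Choice of the parameter.} By \eqref{eta1}, $Rf_\mu$ satisfies \eqref{class} on $I_1=[1.4008,1.4017]$, where $0.395<\lambda_1<0.4$. At the two ends of $I_1$, $\lambda_2=0.3919\ldots$ and $\lambda_2=0.4109\ldots$. By (b), (d) and continuity, there are closed intervals $I_1\supset I_2\supset\cdots$ such that, for $k\ge2$, $R^kf_\mu$ satisfies \eqref{class} on $I_k$ and $\lambda_k$ takes both values $0.393$ and $0.41$ there. A common point of these intervals is infinitely renormalizable by doubling, so it is $\mu_\infty$. The bounds pass to the limit $g$.
\end{proof}

We next introduce the presentation functions \cite{Fe} of $g$. Here $\lambda$ and $\sigma$ refer to $g$:
\[
a_0(x)=\bar a_0(x)=-\lambda x,\qquad a_1(x)=g(\lambda x),\qquad \bar a_1(x)=\sigma(-\lambda x).
\]
The equation $Rg=g$ gives $\bar a_i\circ g=g\circ a_{1-i}$. These maps send $[-1,1]$ into itself, and by Lemma~\ref{apriori} their derivatives there are less than $0.52$ in modulus.

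Let $\Omega_s$ be the complex $s\epsilon_0$-neighbourhood of $[-1,1]$. Fix $\epsilon_0$ so small that, on $\Omega_8$, these derivatives are at most $0.6$ in modulus, $|g'|\le2.55$, and (F2) holds. For $0\le r\le1$ put
\[
\mathcal L_r\varphi=\frac r{1+r}\,[\varphi\circ\bar a_0+r\,\varphi\circ\bar a_1].
\]

\begin{lemma}\label{spec}
On $H^\infty(\Omega_s)$ modulo constants, $0<s\le8$, the spectral radius of $\mathcal L_1$ is less than $\lambda^2$. The same holds for $\phi\mapsto\frac12(\phi\circ a_0+\phi\circ a_1)$ on even functions modulo constants.
\end{lemma}

\begin{proof}
Both operators are compact. An even eigenfunction of the second has the form $\varphi\circ g$, where $\varphi$ is analytic on $[-\lambda,1]$ and is an eigenfunction of $\mathcal L_1$. So it suffices to bound the eigenvalues of $\mathcal L_1$ on that interval. We have $(\mathcal L_1\varphi)'=-\frac\lambda2\mathcal P\varphi'$, where
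\[
\mathcal P\psi(z)=\psi(w)-q(w)\psi(x),\qquad w=-\lambda z,\quad x=\sigma(w).
\]
Direct calculation gives
\begin{equation}\label{P}
\begin{aligned}
\mathcal P\psi(0)&=(1-q(0))\psi(0)-q(0)\int_0^{\sigma(0)}\psi',\\
(\mathcal P\psi)'(z)&=-\lambda\Bigl[\psi'(w)+q(w)^2\psi'(x)-q'(w)\psi(0)-q'(w)\int_0^x\psi'\Bigr].
\end{aligned}
\end{equation}
By \eqref{bounds} and $\lambda<0.4$, the action of $\mathcal P$ on $(|\psi(0)|,\sup|\psi'|)$ is dominated by the matrix
\[
\begin{pmatrix}0.577&0.385\\0.119&0.586\end{pmatrix}.
\]
Its spectral radius is less than $0.796<2\lambda$.
\end{proof}

Put $\Lambda_k(\mu)=Q_\mu^{2^k}(0)$, $\Sigma_k(y)=\sum_{0\le t<2^k}(Q_\mu^ty)^2$ and $\phi_k(x,\mu)=2^{-k}\Sigma_k(\Lambda_kx)$.

\begin{lemma}\label{resp}
There are real constants $c_*>0$ and $\chi$ such that, for sufficiently small $\varrho$,
\[
\phi_k(x,\mu)=c_*+\chi(\mu-\mu_\infty)+O(\lambda^{2k})
\]
uniformly for $x\in\Omega_4$ and $|\mu-\mu_\infty|\le2\varrho\delta^{-k}$. Moreover, $\chi=\lim_k\partial_\mu\phi_k(0,\mu_\infty)$.
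\end{lemma}

\begin{proof}
With $f=R^kf_\mu$, we have $\phi_{k+1}(x)=\frac12[\phi_k(f(1)x)+\phi_k(f(f(1)x))]$. By Lemma~\ref{spec}, when $f$ is near $g$ this operator has norm at most $\lambda^2$ in an adapted norm on even functions modulo constants. By (F2), the oscillation of $\phi_k$ in $x$ is therefore $O(\lambda^{2k})$ for $|\mu-\mu_\infty|\le4\varrho\delta^{-k}$.

It follows that $\phi_{k+1}(0,\mu)-\phi_k(0,\mu)=O(\lambda^{2k})$ on this disc. On the disc of half the radius, the first two derivatives of this difference are $O((\lambda^2\delta)^k)$ and $O((\lambda^2\delta^2)^k)$. Since $\lambda^2\delta<1<\lambda^2\delta^2$, summation and Taylor's formula give the claim. The constant $c_*$ is the mean square on the Feigenbaum attractor, so it is positive.
\end{proof}

\begin{lemma}\label{chi}
$\chi\ge0.03$.
\end{lemma}

\begin{proof}
Let $\mu=\mu_\infty$, $F_k=Q_\mu^{2^k}$ and $X_k=\partial_\mu F_k$. Differentiating $\Sigma_{k+1}=\Sigma_k+\Sigma_k\circ F_k$ gives
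\[
\partial_\mu\phi_n(0,\mu)=\sum_{k<n}Y_k .
\]
Here $Y_k$ is the mean of $2^{-k-1}\Sigma_k'(F_ky)X_k(y)$ over the points $y=F_{k+1}^i(0)$, $0\le i<2^{n-k-1}$. We bound this sum from below for every $n\ge3$.

Define $\psi_k$ and $\zeta_k$ by
\[
\Sigma_k'(\Lambda_ks)=-\psi_k(\eta_k(s^2))F_k'(\Lambda_ks),\qquad
X_k(\Lambda_ks)=(-1)^k|\eta_k'(s^2)|\,\zeta_k(s^2).
\]
Then $\psi_0=1$ and $\zeta_0=1/\mu$. The chain rule and \eqref{Nrec} give
\[
\psi_{k+1}=\mathcal P\psi_k,\qquad
\lambda\zeta_{k+1}(t)=\zeta_k(\tau)-\xi(\tau)\zeta_k(x^2),\qquad \xi(\tau)=\frac1{2x|\eta'(\tau)|},
\]
where $\mathcal P$, $\lambda$ and $\eta$ belong to $R^kf_\mu$. In this notation $Y_k$ is a mean of values of
\begin{equation}\label{Y}
(-1)^k2^{-k-1}p(x)|\eta'(\tau)|\,\zeta_k(\tau)\psi_k(w).
\end{equation}

\emph{A cone for $\zeta_k$.} Cones for the parameter derivative go back to \cite{EE}. We claim that, for $k\ge1$,
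\[
\zeta_k(0)>0,\qquad 0\le-\zeta_k'\le0.55\,\zeta_k(0),\qquad \zeta_k(1)\ge0.585\,\zeta_k(0).
\]
This holds for $\zeta_1(t)=(\mu\lambda_0)^{-1}[1-1/(2\mu(1-\beta t))]$. Suppose that it holds for $\zeta=\zeta_k$, scaled so that $\zeta(0)=1$. Then $\zeta(\tau)\ge0.907$. Lemma~\ref{apriori} gives
\[
0.31\le\xi(0)\le0.346,\qquad \xi\le0.47,\qquad 0\le\xi'=\frac1{2x^2}+\xi N\le1.025 .
\]
Therefore
\begin{gather*}
0.654\le\lambda\tilde\zeta(0)\le0.82,\qquad \lambda\tilde\zeta(1)\ge0.53\cdot0.907>0.48,\\
0\le-\lambda\tilde\zeta'=\lambda^2[-\zeta'(\tau)-\zeta'(x^2)+\xi'\zeta(x^2)]\le0.358 .
\end{gather*}
This proves the claim. It also shows that $\zeta_{k+1}(0)/\zeta_k(0)\le0.82/\lambda_k$.

\emph{Level two.} We have $\psi_1(z)=1-\frac12[\mu(1+\lambda_0z)]^{-1/2}$. For $\mu\in I_1$, Eq.~\eqref{eta1} gives
\[
2.09\le\zeta_2(0)\le2.13,\qquad 0.289\le\psi_2(0)\le0.292 .
\]
The functions $\psi_1,\psi_1',q_1,q_1'$ are monotone on the relevant intervals. Their endpoint values give
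\[
\psi_1'(w)\in[0.076,0.111],\quad q_1(w)^2\psi_1'(x)\in[0.008,0.014],\quad q_1'(w)\psi_1(x)\in[0.043,0.142].
\]
By \eqref{P}, $-0.033\le\psi_2'\le0.024$.

\emph{The first three terms.} The term $Y_0$ is the mean of $\mu-y^2$ over points with $|y|\le\mu\lambda_0$. Half of these points satisfy $|y|\le\mu\lambda_0\lambda_1$, so $Y_0\ge1.21$. For $|y|\le\mu\lambda_0$ we have $|X_1|\le2\mu-1$ and $|\Sigma_1'|=2|y|(2\mu-1-2y^2)\le1.32$, so $Y_1\ge-0.60$. By \eqref{Y},
\[
Y_2\ge\tfrac18\cdot2.9\cdot2.09\cdot0.907\cdot0.279>0.19 .
\]

\emph{The remaining terms.} For $k\ge2$ let $\hat\psi_k=(-2)^{2-k}\psi_k\,\zeta_k(0)/\zeta_2(0)$. Let $M_k^\pm$ be the positive and negative parts of $\hat\psi_k(0)$. Let $D_k^\pm$ be the suprema of the positive and negative parts of $\hat\psi_k'$ on $[-\lambda_k,1]$. Eqs.~\eqref{bounds} and \eqref{P} give
\[
M^\pm_{k+1}\le0.602M_k^\mp+0.402D_k^\pm,\qquad
D^\pm_{k+1}\le0.51D_k^\pm+0.122M_k^\mp+0.091D_k^\mp .
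\]
At $k=2$, the vector $(M^+,M^-,D^+,D^-)$ is at most $(0.292,\,0,\,0.024,\,0.033)$. By induction, its partial sums over $k\ge2$ are at most $(0.74,\,0.57,\,0.25,\,0.30)$. Since $-0.41\le w\le0.169$, Eq.~\eqref{Y} yields
\[
\sum_{k\ge3}Y_k\ge-\frac{2.13\cdot3.977}{8}\,(0.57+0.41\cdot0.25+0.169\cdot0.30)>-0.77 .
\]
Hence $\chi\ge1.21-0.60+0.19-0.77=0.03$.
\end{proof}

\section{Renormalization of maps with memory}

From now on $\lambda=-g(1)$. We perform $\ell$ doublings at once and write $L=2^\ell$. For $0\le r\le1$ put
\[
T_rv=-\lambda^{-1}[(g'\circ a_1)\,v\circ a_0+r\,v\circ a_1].
\]

\begin{lemma}\label{prod}
\textup{(a)} On $\{v\in H^\infty(\Omega_1):v(0)=v'(0)=0\}$, the operator $DR(g)$ has the simple eigenvalue $\delta$, and the rest of its spectrum lies in the open unit disc.

\textup{(b)} There is $Z_1>\lambda^{-2}$ such that, with $Z=Z_1^\ell$ and $\ell\to\infty$,
\[
\sup_{0\le r\le1}\|T_{r^{L/2}}\cdots T_{r^2}T_r\|=o(Z),\qquad
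\sup_{0\le r\le1}\|\mathcal L_{r^{L/2}}\cdots\mathcal L_{r^2}\mathcal L_r\|=o(1/Z).
\]
The norms are from $H^\infty(\Omega_{1/4})$ to $H^\infty(\Omega_8)$, and the second is taken modulo constants.
\end{lemma}

\begin{proof}
All these operators are compact. A generalized eigenfunction with nonzero eigenvalue lies in the range of every power of the operator. Long compositions of $a_0$ and $a_1$ map the domain in (F1) into any $\Omega_s$. So an even generalized eigenfunction of $DR(g)$ extends to that domain, and the even spectrum is the one in (F1).

The operator $T_1$ is the derivative of the doubling operator with the scale fixed at $-\lambda$. On even functions it has one more eigenvalue than $DR(g)$, namely $1$, with eigenfunction $g-xg'$. Modulo even functions, both $T_1$ and $DR(g)$ act as $T_0$. The eigenvalues of $T_0$ are $\lambda^{-2}(-\lambda)^i$, where $i$ is the order of vanishing of the eigenfunction at $0$. Only odd $i$ occur in the quotient, and the condition $v'(0)=0$ excludes $i=1$. This proves (a). It also shows that $T_1$ and $T_0$ have spectral radii $\delta$ and $\lambda^{-2}>\delta$.

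By Lemma~\ref{spec}, we can choose $Z_1$ strictly between $\lambda^{-2}$ and the reciprocal of the spectral radius of $\mathcal L_1$. Note that $\mathcal L_0=0$. The first seven factors of each product map $H^\infty(\Omega_{1/4})$ boundedly into $H^\infty(\Omega_8)$. Given neighbourhoods of $0$ and $1$, the monotone sequence $r,r^2,r^4,\ldots$ has a number of terms outside them that is bounded independently of $r$. Use a norm adapted to $r=1$ for the initial segment and one adapted to $r=0$ for the final segment. This gives (b).
\end{proof}

Let $J=[-\frac12,1]$, and let $\mathbb B$ be the open unit ball of the complex space $C(J)$. A \emph{system} is a map
\begin{equation}\label{sys}
(x,m)\mapsto\bigl(F(x,m),\ Am+(1-A)\Phi(x,m)\bigr),\qquad (x,m)\in\Omega_1\times\mathbb B .
\end{equation}
Here $A\in C(J)$ satisfies $0\le A\le1$, and $F$ and $\Phi$ are bounded holomorphic maps into $\mathbb C$ and $C(J)$. Put
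\[
f=F(\cdot,0),\qquad e_1=\sup\|\partial_mF\|,\qquad e_2=\sup\|\partial_x\Phi\|,\qquad e_3=\sup\|\partial_m\Phi\|.
\]
The system is \emph{normalized} if $f(0)=1$, $f'(0)=0$ and $\Phi(0,0)=0$.

Suppose that $F-g$ and $\Phi$ are small on $\Omega_2\times2\mathbb B$. Then the system can be normalized as follows. The contraction principle solves $m=\Phi(x,m)$ for $m$. Since $g''(0)\ne0$, there is then a unique small solution $(x_*,m_*)$ of this equation together with $\partial_xF=0$. Move the origin to $(x_*,m_*)$, and rescale $x$ by $F(x_*,m_*)-x_*$.

\begin{lemma}\label{RG}
For every sufficiently large $\ell$ there are $\epsilon_1>0$ and $C_1$, independent of $A$, with the following property. Suppose that a normalized system has $\|f-g\|,e_1,e_2,e_3<\epsilon_1$. Then its $L$-th iterate is, in suitable coordinates, a normalized system with $\tilde A=A^L$ and
\[
\tilde e_1\le e_1/2,\qquad \tilde e_2\le e_2/2,\qquad \tilde e_3\le e_3+C_1e_1,\qquad
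\|\tilde f-R^\ell f\|\le C_1e_1 .
\]
The construction preserves reality and holomorphic dependence on parameters.
\end{lemma}

\begin{proof}
Constants in $O(\cdot)$ may depend on $\ell$. For $t=t_0+2t_1+\cdots<L$ in binary notation, let
\[
\beta_t=a_{t_0}\circ\cdots\circ a_{t_{\ell-1}},\qquad
\bar\beta_t=\bar a_{t_0}\circ\cdots\circ\bar a_{t_{\ell-1}}.
\]
Then $\beta_t(x)=g^t((-\lambda)^\ell x)$ and $|\beta_t'|\le0.6^\ell$. Also $\bar\beta_{L-t}\circ g=\beta_t$ for $0<t<L$. Along an orbit $(x_t,m_t)$ of \eqref{sys},
\begin{equation}\label{omega}
m_L=A^Lm_0+(1-A^L)\sum_{t=0}^{L-1}\omega_t\Phi(x_t,m_t),\qquad
\omega_t=\frac{A^{L-1-t}}{1+A+\dots+A^{L-1}}.
\end{equation}
The weights $\omega_t$ are nonnegative and sum to one.

The most recent block of the past is almost determined by the present value of $x$, so we subtract its contribution from $m$. This adapts the nonlinear changes of variables of \cite{CEK,CLM}. With $\varphi=\Phi(\cdot,0)$, put
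\[
\theta=\sum_{t=1}^{L-1}\omega_t\,\varphi\circ\bar\beta_{L-t},\qquad
x_0=(-\lambda)^\ell x,\qquad m_0=m/Z+(1-A^L)\theta(x),
\]
for $(x,m)\in\Omega_2\times2\mathbb B$. In these coordinates the $L$-th iterate has the form \eqref{sys}, with $A^L$ in place of $A$ and
\[
\hat F=(-\lambda)^{-\ell}x_L,\qquad
\hat\Phi=Z\Bigl[A^L\theta(x)+\sum_{t=0}^{L-1}\omega_t\Phi(x_t,m_t)-\theta(\hat F)\Bigr].
\]
We have $\|\Phi(x,m)\|\le2e_2+e_3\|m\|$ and $\|A+(1-A)\partial_m\Phi\|\le1$. For small $\epsilon_1$, induction on $t<L$ gives
\begin{gather*}
x_t=\beta_t+O(\epsilon_1),\qquad \partial_xx_t=\beta_t'+O(\epsilon_1),\qquad \partial_mx_t=O(e_1),\qquad \|m_t\|\le3/Z,\\
\partial_xm_t=O(e_2),\qquad Z\partial_mm_t=A^t+O(\epsilon_1),\qquad Z\|\partial_mm_t\|\le1+O(e_1).
\end{gather*}
In particular, the iterate is well defined, $\hat\Phi=O(\epsilon_1)$, and
\[
\hat F=(-\lambda)^{-\ell}f^L((-\lambda)^\ell x)+O(e_1),\qquad \|\partial_m\hat\Phi\|\le e_3+O(e_1).
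\]

\emph{Estimate of $\partial_m\hat F$.} Let $E=\partial_mF(\cdot,0)$ and $D_t=(-\lambda)^{-\ell}\prod_{t<i<L}g'\circ\beta_i$. Then
\[
T_{r^{L/2}}\cdots T_rv=\sum_tD_t\,r^t\,v\circ\beta_t,\qquad \sum_t|D_t|\le(3.55/\lambda)^\ell\le9^\ell .
\]
The Schwarz lemma gives $\|\partial_mF(x_t,m_t)-E(x_t)\|\le6e_1/Z$. By the chain rule, for $\|\dot m\|\le1$,
\[
\Bigl|\partial_m\hat F[\dot m]-\frac1Z\sum_tD_t\,E(\beta_t)[A^t\dot m]\Bigr|\le\frac{6\cdot9^\ell}{Z^2}\,e_1+O(\epsilon_1e_1).
\]
By Cauchy's formula, the sum equals
\[
\frac1{2\pi i}\oint_{\partial\Omega_{1/2}}E(z)\Bigl[\sum_t\frac{D_tA^t}{z-\beta_t}\,\dot m\Bigr]dz .
\]
Apply Lemma~\ref{prod}(b) to $v=1/(z-\cdot)$ at each value of $A$. The integral is then $o(Z)e_1$. Since $Z_1^2>9$, we obtain $\|\partial_m\hat F\|\le(o(1)+O(\epsilon_1))e_1$, where $o(1)$ refers to $\ell\to\infty$.

\emph{Estimate of $\partial_x\hat\Phi$.} The identity $\bar\beta_{L-t}\circ g=\beta_t$ gives
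\[
A^L\theta+\sum_{t=0}^{L-1}\omega_t\,\varphi\circ\beta_t-\theta\circ g
=\sum_{t=0}^{L-1}\frac{A^{L-1+t}\,\varphi\circ\bar\beta_t}{1+A+\dots+A^{L-1}}
=\mathcal L_{A^{L/2}}\cdots\mathcal L_A\varphi .
\]
By Lemma~\ref{prod}(b), the derivative of this function on $\Omega_2$ is $o(1/Z)e_2$. The Schwarz lemma gives $\|\partial_x\Phi(x_t,m_t)-\varphi'(x_t)\|\le6e_2/Z$. Hence
\[
\|\partial_x\hat\Phi\|\le\bigl(o(1)+6\cdot0.6^\ell+O(\epsilon_1)\bigr)e_2 .
\]

Take $\ell$ large, then $\epsilon_1$ small, and normalize. The normalization translates $x$ by $O(e_1)$ and rescales it by a factor $1+O(\epsilon_1)$. The four stated bounds follow.
\end{proof}

\section{Bifurcation points of the fractional difference logistic map with small $\alpha$}

We now prove Theorem~\ref{thm}. The constants are chosen in this order: $\ell$ large, $\varrho$ small, $j\ge2$ with $|\nu_{j-1}|<\varrho/2$, $\varepsilon$ small, $k$ large, and $u$ small.

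\subsection{Reduction to a map}

Let $V=\chi W/(1-(1-\chi)W)$. The function $W$ is non-real off the real axis, and $-2u\le W\le1$ on $[-2,1]$. Since $\chi>0$, for small $u$ the denominator vanishes neither on $[-2,1]$ nor off the real axis. Thus $V$ is a Pick function. It has the form \eqref{pick} with a probability measure $\pi$ on $J$, and
\begin{equation}\label{slow}
\int(1-r)\,d\pi=V'(0)=\chi u .
\end{equation}
Write $\pi(m)=\int m\,d\pi$ for $m\in C(J)$, and consider the map
\begin{equation}\label{markov}
y_{t+1}=\pi(m_t)-y_t^2,\qquad m_{t+1}(r)=r\,m_t(r)+(1-r)v_t,\qquad v_t=\pi(m_t)+\frac{c-y_t^2}{\chi}.
\end{equation}
This is a discrete form of the diffusive representation of fractional operators \cite{Mo}. The source $v_t$ is chosen so that, by Lemma~\ref{resp}, its average does not depend on $\pi(m)$ to first order.

Let $B$ be the backward shift. For periodic sequences, the second equation in \eqref{markov} determines $m$ from $v$; at $r=1$ this uses continuity. It gives $\pi(m)=V(B)v$, which is equivalent to $\pi(m)=c+W(B)(\pi(m)-y^2)$. So the cycles of \eqref{markov} correspond exactly to the periodic solutions of \eqref{main}. The same calculation identifies the linearized solutions with multiplier $1/z$, $0<|z|\le1$.

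\subsection{The first $k$ doublings}

For $|\nu|<\varrho$ put $\mu(\nu)=\mu_\infty+\nu\delta^{-k}$ and
\begin{equation}\label{cnu}
c=c_*+\chi\nu\delta^{-k}.
\end{equation}
Introduce coordinates $(x,\tilde m)\in\Omega_3\times3\mathbb B$ by
\[
y=\Lambda_k(\mu(\nu))\,x,\qquad m=\mu(\nu)+\varepsilon\delta^{-k}\varpi\tilde m,\qquad \varpi(r)=1+(1-r)/\sqrt u .
\]
The $2^k$-th iterate of \eqref{markov} becomes a system with $A(r)=r^{2^k}$ and
\[
F=\frac{y_{2^k}}{\Lambda_k(\mu(\nu))},\qquad
\Phi=\frac{\delta^k}{\varepsilon\varpi}\Bigl[\sum_{t<2^k}\omega_t(r)v_t-\mu(\nu)\Bigr].
\]
Here $\omega_t$ are the weights in \eqref{omega} with $r$ and $2^k$ in place of $A$ and $L$.

By \eqref{slow}, the number $\mu^*=\pi(m_0)$ equals $\mu(\nu)+O(\varepsilon\delta^{-k})$, and $\pi(m_t)=\mu^*+O_k(\sqrt u)$ for $t\le2^k$. Hence $y_t=Q^t_{\mu^*}(y_0)+O_k(\sqrt u)$.

We have $\Lambda_k(\mu)=\mu\prod_{i<k}(R^if_\mu)(1)$. By (F2), the logarithmic derivative of the $i$-th factor is $O(\delta^i)$. Therefore $\Lambda_k(\mu^*)/\Lambda_k(\mu(\nu))=1+O(\varepsilon)$. Using (F2) again, we get $F=g_\nu+O(\varepsilon)$ for large $k$ and small $u$.

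At $r=1$, Lemma~\ref{resp} and \eqref{cnu} show that the bracket in $\Phi$ equals
\[
\mu^*+\frac{c-c_*-\chi(\mu^*-\mu_\infty)}{\chi}-\mu(\nu)+O(\lambda^{2k})+O_k(\sqrt u)
=O(\lambda^{2k})+O_k(\sqrt u).
\]
At other $r$ the bracket differs from this value by $O_k(1-r)$, and $(1-r)/\varpi\le\sqrt u$. Since $\delta\lambda^2<1$, we get $\|\Phi\|\le\varepsilon$ for large $k$ and small $u$.

After normalization, Cauchy's estimates give a real holomorphic family of normalized systems in which $\|f-g_\nu\|$, $e_1$, $e_2$ and $e_3$ are all $O(\varepsilon)$. We call it stage $0$.

\subsection{Renormalization of the family}

As in \cite{EW}, we renormalize whole families. Write the scalar part of the current family as $g_\nu+d(\nu)$, and let $\|d\|$ be the supremum over $|\nu|<\varrho$. Assume that $\|d\|\le\varrho^2$.

Let $\dot g=\partial_\nu g_\nu|_{\nu=0}$, and let $\mathfrak l$ be the eigenfunctional of $DR(g)$ for $\delta$ with $\mathfrak l(\dot g)=1$. Let $d_0+d_1\nu$ be the linear Taylor polynomial of $\mathfrak l(d(\nu))$. Apply Lemma~\ref{RG}, and introduce the new parameter $\tilde\nu$, $|\tilde\nu|<\varrho$, by
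\begin{equation}\label{repar}
\nu=(1-d_1)\nu'-d_0,\qquad \nu'=\delta^{-\ell}\tilde\nu .
\end{equation}

Put $d^\sharp(\nu')=d(\nu')-(d_0+d_1\nu')\dot g$. Cauchy's estimates give
\[
g_\nu+d(\nu)=g_{\nu'}+d^\sharp(\nu')+O(\varrho\|d\|),\qquad \|d^\sharp\|\le C_0\|d\|,
\]
where $C_0$ denotes constants independent of $\ell$. The function $\mathfrak l(d^\sharp)$ has a double zero at $0$. The Schwarz lemma therefore gives $|\mathfrak l(d^\sharp(\nu'))|\le C_0\delta^{-2\ell}\|d\|$. By Lemma~\ref{prod}(a), for some $\rho<1$,
\[
\|\tilde d\|\le\bigl[C_0(\delta^{-\ell}+\rho^\ell)+O_\ell(\varrho)\bigr]\|d\|+C_1e_1\le\tfrac14\|d\|+C_1e_1 .
\]
The construction can thus be repeated indefinitely. At stage $i$,
\begin{equation}\label{stage}
F=g_\nu+O(\varepsilon2^{-i}),\qquad e_1,e_2=O(\varepsilon2^{-i}),\qquad e_3=O(\varepsilon).
\end{equation}

The coefficients $d_0$ and $d_1$ at stage $i$ are $O(\varepsilon2^{-i})$. Compose the affine maps \eqref{repar} and use \eqref{cnu}. The parameter $\nu$ of stage $i$ then corresponds to
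\begin{equation}\label{param}
c=c_\infty+\chi\kappa\,\delta^{-k-i\ell}\bigl(\nu+O(\varepsilon2^{-i})\bigr).
\end{equation}
This map is affine and increasing. The constants $\kappa=1+O(\varepsilon)$ and $c_\infty=c_*+O(\varepsilon\delta^{-k})$ do not depend on $i$.

\subsection{The cascade}

Consider cycles of period $P\le2^{j+\ell}$ at stage $i$. Their memory components satisfy
\[
m_t=\sum_{s=1}^{P}\frac{A^{s-1}}{1+A+\dots+A^{P-1}}\,\Phi(x_{t-s},m_{t-s}).
\]
This holds at $r=1$ by continuity. The contraction principle determines $m$ as a holomorphic function of $(x_1,\dots,x_P)$ and $\nu$. By \eqref{stage}, the remaining equations are
\[
x_{t+1}=g_\nu(x_t)+O(\varepsilon2^{-i}),\qquad t\in\mathbb Z/P\mathbb Z .
\]
They are holomorphic and commute with the cyclic shift.

A nondegenerate flip is a nondegenerate pitchfork for the shift by half of the doubled period. It therefore persists under such perturbations and is locally unique. Regular arcs of solutions persist by the implicit function theorem. By (F3), stage $i$ has flips at $\nu_n+O(\varepsilon2^{-i})$ for $j\le n\le j+\ell$. They are joined by branches that are graphs over the intervals between them.

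Write the first flip of stage $i+1$ in the coordinates of stage $i$. It is a flip within $O(\varepsilon)$ of that of $g_{\nu_{j+\ell}}$. By local uniqueness it is the last flip of stage $i$. So the stages join into one infinite cascade.

It remains to connect this cascade to the fixed point. For periods up to $2^{k+j}$, use $\mu=c+\bar y$ as the parameter, where $\bar y$ is the mean over the cycle. By \eqref{W}, Eq.~\eqref{main} is then a shift-equivariant linear perturbation of $y_{t+1}=\mu-y_t^2$ of size $O_k(u)$. So the first $k+j$ flips of the quadratic family persist, together with the arcs joining them.

As $u\to0$, any limit of the first flip of stage $0$ is a flip of the quadratic family. Its $k$-th renormalization is within $O(\varepsilon)$ of the flip of $g_{\nu_j}$. By (F2) and local uniqueness, this limit is the flip at $\mu_{k+j}$. Hence the two constructions share this flip when $u$ is small.

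Eq.~\eqref{param} now gives
\[
c_\infty-c_n=\chi\kappa C_F\,\delta^{-n}\bigl(1+O(2^{-n/\ell})\bigr).
\]
Since $K=1+2\sqrt c/\gamma$, part~1 follows with $\vartheta=2^{-1/\ell}$. Each arc is regular and contains no other flip, so the cascade does not depend on the choice of $\varepsilon$ and $k$. As $u\to0$ we may take $\varepsilon\to0$ and $k\to\infty$, which proves part~3.

\subsection{Stability}

Take a cycle of period $P$ on one of the branches of stage $i$. Write a linearized solution with multiplier $1/z$ as $z^{-t/P}$ times a periodic sequence. Its memory equation is a periodic convolution with weights
\[
\frac{(1-A)A^{s-1}z^{s/P}}{1-A^Pz},\qquad 1\le s\le P .
\]
For $|z|\le1$ the moduli of these weights sum to at most one. The weights are also bounded and holomorphic near $z=-1$.

Eliminating the memory by a Neumann series leaves a $P\times P$ determinant
\[
\Delta_P(z)=1-zM+O(\varepsilon),
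\]
where $M$ is the multiplier of the corresponding cycle of $g_\nu$. The determinant does not depend on the choice of the root $z^{1/P}$. It has no zero in $|z|\le1$ away from the two ends of the branch.

Near the upper end, the only possible zero is close to $-1$. There $\Delta_P$ has one simple real zero, which is $C^1$-close to $1/M$ as a function of $\nu$. It crosses $-1$ exactly at the flip and lies outside the closed unit disc before the flip.

Near the lower end, parametrize the branch by $s=x_0-x_{P/2}$ in a fixed complex disc. The difference $\Delta_P(z)-(1-zM(s))$ is holomorphic and even in $s$, and it is $O(\varepsilon)$ uniformly in $|z|\le1$. At $s=0$, splitting into periodic and antiperiodic sequences gives
\[
\Delta_P(z)=\Delta_{P/2}(\sqrt z)\,\Delta_{P/2}(-\sqrt z).
\]
The function $\Delta_{P/2}$ is holomorphic near $-1$ and vanishes there. So the product equals $(1-z)(1+O(\varepsilon))$ for $|z|\le1$. Cauchy's estimate in $s$ now gives
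\[
\Delta_P(z)=1-zM(s)+O\bigl(\varepsilon(|1-z|+s^2)\bigr).
\]
For small real $s\ne0$ we have $0<M<1$ and $1-M\ge\mathrm{const}\cdot s^2$. Also $|1-zM|\ge\max(1-M,\,|1-z|/2)$. Hence $\Delta_P(z)\ne0$ for small $\varepsilon$. This proves part~2 with $n_0=k+j$ and completes the proof of Theorem~\ref{thm}. \qed

\section{Conclusion}

We proved the Edelman--Helman conjecture for the fractional difference logistic map of all sufficiently small orders, and for every admissible kernel with small $U(2)/U(1)$. The memory changes the accumulation point and the prefactor of the scaling law, and it leaves $\delta$ unchanged. Two inequalities are responsible. Lemma~\ref{spec} shows that the fluctuations of block averages decay faster than the sensitivity to them grows. Lemma~\ref{chi} shows that the feedback of the mean keeps the crossing of the Feigenbaum point transversal.

The threshold $u_0$ is not explicit, so the theorem does not settle the value $\alpha=0.5$ computed in \cite{EH}. Like the conjecture, it concerns solutions of the cycle equations \eqref{cyc}. We do not determine which initial conditions in \eqref{map} converge to them.

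\section*{Data availability}

No data were generated for this work.

\begin{thebibliography}{99}

\bibitem{E21} M. Edelman, Cycles in asymptotically stable and chaotic fractional maps, Nonlinear Dyn. 104 (2021) 2829--2841.

\bibitem{EH} M. Edelman, A. Helman, Asymptotically periodic points, bifurcations, and transition to chaos in fractional difference maps, arXiv:2209.15462.

\bibitem{EHS} M. Edelman, A.B. Helman, R. Smidtaite, Bifurcations and transition to chaos in generalized fractional maps of the orders $0<\alpha<1$, Chaos 33 (2023) 063123.

\bibitem{E25} M. Edelman, Asymptotically periodic and bifurcation points in fractional difference maps, arXiv:2412.20877.

\bibitem{CEL} P. Collet, J.-P. Eckmann, O.E. Lanford III, Universal properties of maps on an interval, Commun. Math. Phys. 76 (1980) 211--254.

\bibitem{La} O.E. Lanford III, A computer-assisted proof of the Feigenbaum conjectures, Bull. Amer. Math. Soc. 6 (1982) 427--434.

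\bibitem{EW} J.-P. Eckmann, P. Wittwer, A complete proof of the Feigenbaum conjectures, J. Stat. Phys. 46 (1987) 455--475.

\bibitem{Ly} M. Lyubich, Feigenbaum--Coullet--Tresser universality and Milnor's hairiness conjecture, Ann. of Math. 149 (1999) 319--420.

\bibitem{CEK} P. Collet, J.-P. Eckmann, H. Koch, Period doubling bifurcations for families of maps on $\mathbb R^n$, J. Stat. Phys. 25 (1981) 1--14.

\bibitem{CLM} A. de Carvalho, M. Lyubich, M. Martens, Renormalization in the H\'enon family, I: universality but non-rigidity, J. Stat. Phys. 121 (2005) 611--669.

\bibitem{Do} W.F. Donoghue, Monotone Matrix Functions and Analytic Continuation, Springer, 1974.

\bibitem{LP} J.-G. Liu, R.L. Pego, On generating functions of Hausdorff moment sequences, arXiv:1401.8052.

\bibitem{BOT} A.D. Burbanks, A.H. Osbaldestin, J.A. Thurlby, Rigorous computer-assisted bounds on renormalisation fixed point functions, eigenfunctions, and universal constants, arXiv:2103.05991.

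\bibitem{Fe} M.J. Feigenbaum, Presentation functions, fixed points, and a theory of scaling function dynamics, J. Stat. Phys. 52 (1988) 527--569.

\bibitem{EE} J.-P. Eckmann, H. Epstein, Bounds on the unstable eigenvalue for period doubling, Commun. Math. Phys. 128 (1990) 427--435.

\bibitem{Mo} G. Montseny, Diffusive representation of pseudo-differential time-operators, ESAIM Proc. 5 (1998) 159--175.

\end{thebibliography}

\end{document}
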